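# A pigeonhole proof of uniform Kummer genericity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be an irreducible subvariety of a $d$-dimensional semiabelian variety, contained in no coset of a proper algebraic subgroup. We show by a finite covering argument that $[n]^{-1}X$ has at most as many irreducible components as $\{x\in X^{2d}:x_1+\dots+x_{2d}=0\}$. This gives a short proof, without Galois theory and in every characteristic, of the theorem of Bays, Gavrilovich and Hils on uniformity and constructibility of Kummer genericity.

## 1. Introduction

We work over an algebraically closed field and identify varieties with their sets of points. Varieties may be reducible, and subvarieties are locally closed. Write $\operatorname{irr}(V)$ for the number of irreducible components of $V$.

Let $X$ be a subvariety of a semiabelian variety $S$. For $n\ge1$, let $[n]$ be multiplication by $n$, let $S[n]$ be its kernel, and put
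$$c_n(X)=\operatorname{irr}([n]^{-1}X).$$
Call $X$ *Kummer-generic* if $c_n(X)=1$ for all $n$. Call $X$ *free* if it is irreducible and lies in no coset of a proper closed subgroup.

A *family of semiabelian varieties* is a morphism of varieties $S\to T$, together with a morphism $+\colon S\times_TS\to S$ that makes each fibre $S_t$ semiabelian.

**Theorem 1** (Bays–Gavrilovich–Hils). *Let $S\to T$ be a family of semiabelian varieties and $X\subseteq S$ a subvariety. There is an integer $N$ such that, for every $t\in T$:*

*(a) if $X_t$ is free, then $c_n(X_t)\le N$ for all $n$;*

*(b) if $X_t$ is free, then for some $m\le N$ every component of $[m]^{-1}X_t$ is Kummer-generic;*

*(c) $X_t$ is Kummer-generic if and only if $c_m(X_t)=1$ for all $m\le N$.*

*In particular, $\{t: X_t\text{ is Kummer-generic}\}$ is constructible.*

This contains Theorems 1.1 and 1.2 and Proposition 2.3 of [BGH].

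### Previous proofs

For a single $X$, the result was proved for tori by Zilber [Zi] and Bays–Zilber [BZ], using divisors. For abelian varieties in characteristic zero it was proved by Gavrilovich [Ga], using homotopy. Bays [Ba] gave a proof using the Lang–Néron theorem. Hils [Hi] proved constructibility for tori. Later, Harris [Ha] gave a short Kummer-theoretic proof for tori in characteristic zero, and Pengo–Viada [PV] gave explicit irreducibility criteria in products of elliptic curves.

The simplest proof of the full theorem that I know is the one in [BGH], based on an idea of Gabber. It translates the problem into one about a homomorphism from the absolute Galois group of the function field of $X$ to the Tate module of $S$. It bounds the index of the image by studying a second Galois action, on the components of the generic fibre of the sum map $X^{\dim S}\to S$. Constructibility then uses a reduction to primes by linear algebra over $\mathbb Z_\ell$, and the constructibility of freeness.

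### What is new

The contribution is the following inequality, its proof, and the resulting proof of Theorem 1.

**Theorem 2.** *Let $X$ be a free subvariety of a semiabelian variety $S$, let $d\ge\dim S$, and put*
$$F=\{(x_1,\dots,x_{2d})\in X^{2d}:x_1+\dots+x_{2d}=0\}.$$
*Then $c_n(X)\le\operatorname{irr}(F)$ for all $n$.*

The use of a sum map is Gabber's idea. The new step is to write the torsion points themselves as sums of points of one component of $[n]^{-1}X$. The Galois action on the generic fibre can then be replaced by a covering of the fibre over $0$ by finitely many closed sets.

The resulting proof, in Sections 2 and 3, uses no generic points, Galois groups, Tate modules or fibre dimensions. It also needs neither the reduction to primes nor the constructibility of freeness. Section 4, which is not needed for Theorem 1, adapts the argument to groups of finite Morley rank.

### Standard facts used

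- **(F1)** On a semiabelian variety, $[n]$ is finite and surjective. So $S[n]$ is finite, and $[n]^{-1}V\to V$ is a closed surjection for every subvariety $V$. Products, quotients and connected closed subgroups of semiabelian varieties are semiabelian. A nonzero semiabelian variety has a point of order $\ell$ for each prime $\ell$ other than the characteristic.
- **(F2)** The image of a morphism contains a dense open subset of its closure (Chevalley).
- **(F3)** For a morphism of varieties $V\to T$, the function $t\mapsto\operatorname{irr}(V_t)$ takes finitely many values, each on a constructible set [EGA, 9.7.8–9.7.9].

As in [BGH], (F3) is used only to pass to families.

## 2. Proof of Theorem 2

Let $X\subseteq S$ be irreducible and fix $n$. The images of the components of $[n]^{-1}X$ form a finite closed cover of $X$, so some component $Y$ maps onto $X$. Then $[n]^{-1}X=Y+S[n]$. Hence the components are exactly the translates $Y+a$ with $a\in S[n]$, each of them maps onto $X$, and
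$$c_n(X)=[S[n]:H],\qquad\text{where } H=\{a\in S[n]:Y+a=Y\}.\tag{1}$$

The next lemma is classical (compare [Bo, I.2.2]).

**Lemma 3.** *If $U\subseteq S$ is free and $d\ge\dim S$, then every point of $S$ is a sum of $2d$ points of $U$.*

*Proof.* Let $V_j$ be the closure of the set of sums of $j$ points of $U$, with $V_0=\{0\}$. It is irreducible, and $V_j+u\subseteq V_{j+1}$ for all $u\in U$. If $\dim V_j=\dim V_{j+1}$, these inclusions are all equalities. Then $U$ lies in a coset of the stabiliser of $V_j$, which is a closed subgroup, so freeness forces $V_j=S$. Hence $V_d=S$.

By (F2), the set of sums of $d$ points of $U$ contains a dense open set $O\subseteq S$. For every $s\in S$, the sets $O$ and $s-O$ meet. ∎

*Proof of Theorem 2.* Take $Y$ and $H$ as in (1). For $a\in S[n]$ put
$$F_a=\{(ny_1,\dots,ny_{2d}) : y_i\in Y,\ y_1+\dots+y_{2d}=a\}.$$
These finitely many sets are closed in $F$, by (F1) for $S^{2d}$. They cover $F$, because $Y$ maps onto $X$. So each component of $F$ lies in one of them, and there is a set $R\subseteq S[n]$ with
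$$F=\bigcup_{a\in R}F_a,\qquad |R|\le\operatorname{irr}(F).$$
By (1), it suffices to show that $S[n]=R+H$.

Let $U\subseteq Y$ be the dense open set of points that lie on no other component of $[n]^{-1}X$. It is free: if $U\subseteq s+B$ for a closed subgroup $B$, then $Y\subseteq s+B$, so $X\subseteq ns+B$ and $B=S$.

Let $b\in S[n]$. By Lemma 3, $b=u_1+\dots+u_{2d}$ with $u_i\in U$. The point $(nu_1,\dots,nu_{2d})$ lies in $F$, hence in $F_a$ for some $a\in R$. Thus there are $y_i\in Y$ with $ny_i=nu_i$ and $\sum y_i=a$. Put $h_i=u_i-y_i\in S[n]$. The component $Y+h_i$ contains $u_i$, so it equals $Y$. Therefore $h_i\in H$, and $b-a=\sum h_i\in H$. ∎

## 3. Proof of Theorem 1

We need one more observation. Zannier [Za, Proposition 2.1] has an analogous criterion for covers of the whole group.

**Lemma 4.** *If $X$ is irreducible and $m=c_n(X)$, then $c_m(X)\ge m$.*

*Proof.* Apply the first paragraph of Section 2 to each component of $[m]^{-1}X$. This writes $[mn]^{-1}X$ as a union of $c_m(X)$ sets $W+S[n]$, with $W$ irreducible. Applying $[m]$ writes $[n]^{-1}X$ as the union of the sets $[m]W+[m]S[n]$.

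By (1), $[m]S[n]\subseteq H$, and $H$ stabilises every component of $[n]^{-1}X$. So each of these $c_m(X)$ sets lies in a single one of the $m$ components. ∎

*Proof of Theorem 1.* Choose $d\ge\dim S_t$ for all $t$. The zero-sum varieties $F_t\subseteq X_t^{2d}$ are the fibres of one variety over $T$, since "$s=0$" can be written "$s+s=s$". By (F3), there is $N\ge3$ with $\operatorname{irr}(F_t)\le N$ for all $t$. Fix $t$ and drop it from the notation.

(a) This is Theorem 2.

(b) Let $m=\max_n c_n(X)\le N$. By Lemma 4, $[m]^{-1}X$ has exactly $m$ components $Y_1,\dots,Y_m$. Every component of $[n]^{-1}Y_i$ maps onto $Y_i$, so
$$c_n(Y_1)+\dots+c_n(Y_m)=c_{mn}(X)\le m.$$
Hence $c_n(Y_i)=1$ for all $i$ and $n$.

(c) One direction is trivial. Suppose that $c_m(X)=1$ for all $m\le N$. In particular, $X$ is irreducible.

We first check that $X$ is free. Otherwise it lies in a coset of a proper connected closed subgroup $B$. Choose $\ell\in\{2,3\}$ different from the characteristic. The image of $[\ell]^{-1}X$ in $S/B$ is finite and irreducible, hence a point, so $S[\ell]\subseteq B$. But $S/B$ has a point of order $\ell$, which lifts to $S[\ell]$ because $B$ is divisible. This is a contradiction.

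Now for any $n$, the number $m=c_n(X)$ is at most $N$ by (a). Lemma 4 gives $m\le c_m(X)=1$. So $X$ is Kummer-generic.

Finally, each of the $N$ conditions in (c) is constructible in $t$, by (F3) applied to $[m]^{-1}X\to T$. ∎

**Remark (the Galois formulation).** Proposition 2.3 of [BGH] states (a) as a bound on the index of the closed Galois image $Z_X$ in $\varprojlim S[n]$. That index equals $\sup_n c_n(X)$. Indeed, if $y$ is a generic point of $Y$ and $a\in S[n]$, then $y+a$ is conjugate to $y$ over the function field of $X$ exactly when $Y+a=Y$. So $Z_X$ projects onto $H\subseteq S[n]$.

**Remark (other isogenies).** Section 2 applies to any isogeny $\pi\colon G'\to G$ of connected commutative algebraic groups, and gives $\operatorname{irr}(\pi^{-1}X)\le\operatorname{irr}(F)$ for free $X\subseteq G$. Replace $S[n]$ by $\ker\pi$, and note that $\pi$ sends proper closed subgroups to proper closed subgroups. This includes the Artin–Schreier variant in [BGH, §3].

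## 4. Groups of finite Morley rank

Section 6 of [BGH] extends Theorem 1 to groups of finite Morley rank. There are no closed sets in that setting, so we run the same count over a generic element instead of $0$. We use basic stability theory as in [Pi].

Work in a monster model of a stable theory. Let $S$ be a divisible abelian group over a small model $M$, either definable of Morley rank $d<\omega$ or type-definable of relative Morley rank $d<\omega$. We use these standard facts:

- $S[n]$ is finite, and so is contained in $M$.
- $S$ has a unique generic type over $M$, and $z\in S$ is generic if and only if $nz$ is.
- The type of a finite tuple from $S$ over a set $A$ has finite *multiplicity*, that is, finitely many extensions to $\operatorname{acl}^{\rm eq}(A)$.

Let $p$ be a complete type over $M$ in $S$, and let $p^{(d)}$ be the type of $d$ independent realisations. Call $p$ *free* if their sum is generic. Let $L_n$ be the set of types $\operatorname{tp}(y/M)$ with $y\in S$ and $ny\models p$, and put $c_n(p)=|L_n|$. Call $p$ *Kummer-generic* if $c_n(p)=1$ for all $n$.

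**Proposition 5.** *Let $p$ be free, let $x\models p^{(d)}$, and put $s=\sum x_i$. Let $\mu$ be the multiplicity of $\operatorname{tp}(x/Ms)$. Then $c_n(p)\le\mu$ for all $n$.*

*Proof.* Every type in $L_n$ is realised in $[n]^{-1}(x_1)$, so $S[n]$ acts transitively on $L_n$ by translation. Fix $q\in L_n$, with stabiliser $H$, and fix $z\in S$ with $nz=s$.

If $y\models q^{(d)}$, then $ny\models p^{(d)}$, so $\sum y_i$ is generic. For each $a\in S[n]$, the element $z+a$ is also generic. So we can choose $y^a\models q^{(d)}$ with sum $z+a$. The type $r_a=\operatorname{tp}(ny^a/Mz)$ extends $\operatorname{tp}(x/Ms)$. Since $z\in\operatorname{acl}(Ms)$, there are at most $\mu$ distinct types $r_a$.

Suppose $r_a=r_b$. After moving $y^b$ by an automorphism fixing $Mz$, we may assume $ny^a=ny^b$. Then each $y^b_i-y^a_i$ lies in $S[n]$ and carries one realisation of $q$ to another, so it lies in $H$. Summing gives $b-a\in H$. Hence $c_n(p)=[S[n]:H]\le\mu$. ∎

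Lemma 4 also holds for types. If $m=c_n(p)$, then multiplication by $m$ maps $L_{mn}$ onto $L_n$. It is constant on each of the $c_m(p)$ orbits of $S[n]$, because $[m]S[n]\subseteq H$. So $c_m(p)\ge m$. We obtain the following consequences.

**Finiteness.** Let $p$ be free. The types over $M$ of compatible systems of roots of a realisation of $p$ form the set $\varprojlim L_n$, which has at most $\mu$ elements. Thus $p$ is *almost Kummer-generic* in the sense of [BGH]. As in Section 3, for some $m\le\mu$ every type in $L_m$ is Kummer-generic. Also, $p$ is Kummer-generic if and only if $c_m(p)=1$ for all $m\le\mu$.

**Uniformity.** Suppose $S$ is definable and $p$ is the generic type of an $M$-definable set $X$ of Morley rank $e$ and degree $1$. Put
$$E_s=\{x\in X^d:\textstyle\sum x_i=s\}.$$
Morley rank is additive in groups of finite Morley rank [La]. So if $p$ is free, then $\operatorname{tp}(x/Ms)$ has maximal rank in $E_s$, and $\mu$ is at most the Morley degree of $E_s$. The bound is therefore uniform in a definable family $X_t\subseteq S_t$ with $S_t$ of rank $d$, provided Morley degree is bounded in definable families.

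**Definability.** Suppose in addition that Morley rank and degree are definable in families (the definable multiplicity property). By compactness, they are then bounded in the families above. By additivity, $p$ is free if and only if the set of $s$ for which $E_s$ is nonempty of rank $de-d$ has rank $d$. Moreover, $c_m(p)$ is the Morley degree of $[m]^{-1}X$, and only boundedly many $m$ need be tested. So "free and Kummer-generic" is a definable condition on $t$.

We do not revisit the other parts of [BGH], namely its criteria for Morley degree to be bounded or definable, and its reduction of non-free types to free types in a subgroup.
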